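\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\dt}{\delta}
\newcommand{\af}{\alpha}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\fs}[1]{\langle #1\rangle}
\newcommand{\CA}{$C^*$-algebra}

\title{Two-sided estimates for unitary orbits of normal elements\\ in \CA s of real rank zero}
\author{Claude}
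\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital \CA\ with real rank zero and stable rank one. From Cuntz classes and $K_1$-indices we define a distance $\dt$ such that
$$
\tfrac27\,\dt(x,y)\le \dist(\U(x),\U(y))\le \dt(x,y)
$$
for all normal $x,y\in A$, where $\U(x)$ is the closed unitary orbit of $x$. Simplicity and weak unperforation are not assumed, and the indices are arbitrary. Moreover, $\dt$ is exactly the length metric induced by the distance between orbits. We also find the optimal upper bound in terms of the invariants $D_c$ and $\rho_1$ used by Hu and Lin. The method applies to purely infinite simple \CA s, and shows that Davidson's lower bound in the Calkin algebra is always an equality.
\end{abstract}

\section{Introduction}

Let $x,y$ be normal elements of a unital \CA\ $A$, with spectra $X$ and $Y$, and let $d_U(x,y)=\dist(\U(x),\U(y))$ be the distance between their unitary orbits. The problem of reading $d_U$ from spectral data goes back to Weyl. For normal matrices, $d_U$ lies between the optimal matching distance of the eigenvalues and a universal multiple of it \cite{BDM}, and the two distances differ already in $M_3$ \cite{Ho}. Davidson \cite{D2} and Hiai and Nakamura \cite{HN} carried such estimates over to $B(H)$ and to factors. In a \CA\ there is a second obstruction, found by Davidson \cite{D1} in the Calkin algebra. With $d_H$ the Hausdorff distance, one has $d_U\ge\rho=\max\{d_H(X,Y),\rho_1\}$, where
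\begin{equation}\label{rho1}
\rho_1(x,y)=\sup\{\dist(\lambda,X)+\dist(\lambda,Y):\ \lambda\notin X\cup Y,\ [\lambda-x]\ne[\lambda-y]\text{ in }K_1(A)\}.
\end{equation}

Hu and Lin \cite{HL} introduced a matching distance $D_c$ based on Cuntz comparison and proved $C\cdot D_c\le d_U\le D_c$ in AF-algebras. For separable simple \CA s with real rank zero, stable rank one and weakly unperforated $K_0$, they proved $d_U\le D_c$ when all indices vanish and $d_U\le 2D_c$ when $\rho_1=0$. They gave further upper estimates for unequal indices. Beyond AF-algebras, their lower bounds are $\rho$ and, in tracial rank zero, bounds in terms of traces. These are not comparable with the upper bounds in general.

Later results treat particular classes of elements. In real rank zero and stable rank one, Elliott and Liu \cite{EL} proved $d_U=D_c$ for positive elements, and Cantier \cite[Theorem 5.3]{Ca} estimated $d_U$ for unitaries with the same $K_1$-class. Jacelon, Strung and Vignati \cite{JSV} used classification and optimal transport for elements with a common spectrum of suitable shape. See \cite{J} for a clarification of that work and for further references, and \cite{AEL} for an application of the bound $2D_c$.

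Here we treat all normal elements in all unital \CA s with real rank zero and stable rank one. The natural guess $d_U\le\max\{D_c,\rho\}$ is false, even for simple algebras. The reason is that a clopen part of $X$ may have nowhere to go, within distance $r$, except onto a clopen part of $Y$ of exactly the same size. The two parts must then be matched with each other, and so must their indices. We define $\dt(x,y)$ by combining $D_c$ with the values of $\rho$ on such forced pairs, in all quotients of $A$ (Definition \ref{Ddelta}). The main result (Theorem \ref{Main}) is
\begin{equation}\label{In1}
\tfrac27\,\dt(x,y)\le d_U(x,y)\le \dt(x,y)=d_\ell(x,y),
\end{equation}
where $d_\ell$ is the length metric induced by $d_U$ on the normal elements. For AF-algebras $\dt=D_c$. In particular, $d_U=\dt$ fails in general by \cite{Ho}, and it is for $d_\ell$ that the formula is exact.

For simple $A$ we deduce
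\begin{equation}\label{In2}
\max\{D_c/2.91,\ \rho\}\le d_U\le 2D_c+\rho_1 .
\end{equation}
The upper bound is optimal for every prescribed pair of values $D_c>0$, $\rho_1\ge0$ (Example \ref{Ex}). Thus the factor $2$ of Hu and Lin cannot be lowered. If one of the spectra is connected, then $d_U\le\max\{D_c,\rho\}$ does hold. Without simplicity, we classify normal elements up to approximate unitary equivalence, and we compute $d_U$ exactly for unitaries (Corollaries \ref{Cclass} and \ref{Cunit}).

In the Calkin algebra, and in purely infinite simple \CA s under a $K_0$ hypothesis, Davidson \cite{D1} and Skoufranis \cite{Sk} determined $d_U$ up to a constant factor, and exactly in special cases. We show that $d_U=\rho$ for all normal elements of the Calkin algebra. More generally, this holds in a purely infinite simple \CA\ whenever $K_0$ presents no obstruction (Theorem \ref{Tpi}).

From \cite{D1,HL} we take the idea of placing the index in a summand common to both elements. From \cite{HL} we also take the idea of making this summand small and cancelling it against a summand of opposite index. The new point is to do this at each of many short steps. During one step the summand carrying the index stays fixed and only a part with finite spectrum moves. Between steps the summand is replaced, at negligible cost. We use no classification theorem. The analytic input comes from \cite{BDM,BDK} and \cite{FR,KS}.

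Section 2 defines the distances. Section 3 deals with finite spectra, and Section 4 constructs models for normal elements with prescribed index. The upper bound is proved in Section 5 for stable rank one and in Section 6 for purely infinite simple algebras. Section 7 contains the lower bound, the identification of the length metric and the example.

\section{Preliminaries}

\begin{df}
Let $A$ be a unital \CA. We write $V(A)$ for the monoid of Murray--von Neumann classes of projections in matrices over $A$, with the algebraic order. We write $\sim$ for equivalence of projections and $\lesssim$ for Cuntz subequivalence.

A \emph{normal element over $A$} is a normal element $x$ of a corner $pM_n(A)p$. The \emph{unit} $p$ is part of the data, and spectrum and functional calculus are taken in that corner. For $\lambda\notin\spec(x)$, let $\ind(x,\lambda)\in K_1(A)$ be the class of $\lambda p-x+(1-p)$. For a clopen set $S\subset\spec(x)$, let $x_S$ be $x\chi_S(x)$, with unit $\chi_S(x)$. If $x,y$ have equivalent units $p,q$, put
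$$
d_U(x,y)=\inf\{\|wxw^*-y\|: w^*w=p,\ ww^*=q\}.
$$
Let $d_\ell(x,y)$ be the infimum of those $r$ such that, for every $\ep>0$, there is a chain of normal elements $x=z_0,\dots,z_n=y$ with $d_U(z_{k-1},z_k)\le\ep$ and $\sum_k d_U(z_{k-1},z_k)<r$. Clearly $d_U\le d_\ell$.

The spectra of $x,y,z$ are always denoted by $X,Y,Z$. For $O\subset\C$ put $O_r=\{\zeta:\dist(\zeta,O)<r\}$. If $O$ is open, $f_O$ is a continuous nonnegative function which is positive exactly on $O$. The distance to the empty set is $\infty$.
\end{df}

\begin{df}
For $x,y$ with equivalent units, $D_c(x,y)$ is the infimum of those $r>0$ such that
\begin{equation}\label{Dc}
f_O(x)\lesssim f_{O_r}(y)\quad\text{and}\quad f_O(y)\lesssim f_{O_r}(x)\quad\text{for all open }O\subset\C.
\end{equation}
This is the distance of \cite{HL} in symmetric form; see \cite[2.15]{HL}. A pair of clopen sets $S\subset X$, $T\subset Y$ is \emph{$r$-separated} if $\dist(S,Y\setminus T)>r$ and $\dist(X\setminus S,T)>r$. Let $D(x,y)$ be the infimum of those $r>D_c(x,y)$ such that $\chi_S(x)\sim\chi_T(y)$ for all $r$-separated pairs.
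\end{df}

Note that $d_H(X,Y)\le D_c\le D$. If $A$ is stably finite then $D=D_c$, as one sees by applying \eqref{Dc} to small neighbourhoods of $S$ and $T$. On direct sums, each of $d_U$, $D_c$, $D$ is at most the maximum over the summands.

We use the following theorem of Bhatia, Davis and McIntosh \cite{BDM}, with the constant from \cite{BDK}. There is $c_0<2.91$ such that the spectral measures of any two normal operators on a Hilbert space satisfy
\begin{equation}\label{BDM}
\dist(S,T)\,\|E_y(T)E_x(S)\|\le c_0\|x-y\|
\end{equation}
for all nonempty Borel sets $S,T$.

\begin{lem}\label{LD}
In every unital \CA, $D_c$ and $D$ satisfy the triangle inequality, and $D\le c_0\,d_U$.
\end{lem}

\begin{proof}
The triangle inequality for $D_c$ is immediate. Let $D(x,z)<r_1$ and $D(z,y)<r_2$, and let $(S,T)$ be $(r_1+r_2)$-separated. Let $W$ and $W'$ be the sets of points of $Z$ at distance at most $r_1$ from $S$ and from $X\setminus S$, respectively. They cover $Z$, and $\dist(W,Y\setminus T)>r_2$ and $\dist(W',T)>r_2$. They are disjoint because $d_H(Z,Y)<r_2$. So $(S,W)$ is $r_1$-separated and $(W,T)$ is $r_2$-separated, whence $\chi_S(x)\sim\chi_T(y)$.

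Now suppose that $x,y$ have the same unit and that $\theta=c_0\|x-y\|/r<1$. Let $r'>r$ and $a=f_O(x)$. Choose a continuous $g$ with $0\le g\le1$ which equals $1$ on $O_r$ and $0$ off $O_{r'}$. By \eqref{BDM}, $a(1-g(y))a\le\theta^2a^2$. Hence $(1-\theta^2)a^2\le ag(y)a$, and $a\lesssim f_{O_{r'}}(y)$. The same holds with $x$ and $y$ interchanged. If $(S,T)$ is $r$-separated, then \eqref{BDM} gives $\|\chi_S(x)-\chi_T(y)\|\le\theta<1$.
\end{proof}

\begin{df}
For normal elements over $A$ with nonzero units, define $\rho_1$ by \eqref{rho1}, using $\ind$ and $\sup\emptyset=0$. Put $\rho=\max\{d_H(X,Y),\rho_1\}$. Equivalently, $\rho(x,y)\le r$ if and only if
\begin{equation}\label{rho}
\dist(\lambda,X)+\dist(\lambda,Y)>r\ \Longrightarrow\ \lambda\notin X\cup Y\text{ and }\ind(x,\lambda)=\ind(y,\lambda).
\end{equation}
An \emph{isomorphism} $w:p\to q$ of projections is an element of $qM_n(A)p$ with an inverse in $pM_n(A)q$.
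\end{df}

The next lemma is a variant of Davidson's lower bound \cite{D1}.

\begin{lem}\label{Lrho}
The function $\rho$ satisfies the triangle inequality. Let $x,y$ have units $p_1,p_2$. Let $v_i:e\to p_i$ and $u_i:p_i\to f$ be isomorphisms with $u_1v_1=u_2v_2$ and $\|u_i^{-1}\|\,\|v_i^{-1}\|\le\kappa$. Then
$$
\rho(x,y)\le\kappa\,\|u_1xv_1-u_2yv_2\|.
$$
In particular, $\rho(x,y)\le\|w^{-1}\|\,\|wx-yw\|$ for every isomorphism $w:p_1\to p_2$, and $\rho\le d_U$.
\end{lem}

\begin{proof}
Suppose $\dist(\lambda,X)+\dist(\lambda,Y)>\rho(x,z)+\rho(z,y)$. Since $d_H\le\rho$, we get $\dist(\lambda,X)+\dist(\lambda,Z)>\rho(x,z)$ and $\dist(\lambda,Z)+\dist(\lambda,Y)>\rho(z,y)$. So \eqref{rho} gives the triangle inequality.

Put $F_1=u_1(\lambda-x)v_1$ and $F_2=u_2(\lambda-y)v_2$. Then $F_2-F_1=u_1xv_1-u_2yv_2$. Suppose $\dist(\lambda,X)+\dist(\lambda,Y)>\kappa\|F_1-F_2\|$. Every $F$ on the segment from $F_1$ to $F_2$ satisfies $\kappa\|F-F_1\|<\dist(\lambda,X)$ or $\kappa\|F-F_2\|<\dist(\lambda,Y)$, and is therefore an isomorphism. Multiplying by $(u_1v_1)^{-1}$, we see that $v_1^{-1}(\lambda-x)v_1$ and $v_2^{-1}(\lambda-y)v_2$ are homotopic invertible elements. This verifies \eqref{rho}.
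\end{proof}

For the rest of this section, $A$ has real rank zero and stable rank one. These properties pass to quotients and to corners of matrix algebras. Also, $A$ is stably finite and $V(A)$ is cancellative.

\begin{lem}\label{Lfin}
Let $p,q$ be projections.

{\rm(1)} If $a,b\ge0$, $ab=0$, $p\lesssim a$ and $a+b\lesssim p$, then $b=0$.

{\rm(2)} If $p\sim q$ and $\|(1-q)p\|\le\theta<1$, then $\|p-q\|\le\theta$, and $qp:p\to q$ is an isomorphism whose inverse has norm at most $(1-\theta^2)^{-1/2}$.
\end{lem}

\begin{proof}
(1) Otherwise the hereditary subalgebra of $b$ contains a projection $e\neq0$, and $p\oplus e\lesssim p$.

(2) Since $pqp\ge(1-\theta^2)p$, we have $qp=w|qp|$ with $w^*w=p$ and $ww^*\le q$. Finiteness forces $ww^*=q$. Hence $qpq=w(pqp)w^*\ge(1-\theta^2)q$, and both assertions follow.
\end{proof}

\begin{df}\label{Ddelta}
Let $x,y\in A$ be normal. An \emph{$r$-cut} of $(x,y)$ is a pair of clopen sets $S\subset X$, $T\subset Y$ with
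$$
\dist(S,Y\setminus T)>r\quad\text{and}\quad\chi_S(x)\sim\chi_T(y).
$$
An \emph{$r$-block} is a pair $(S'\setminus S,\,T'\setminus T)\ne(\emptyset,\emptyset)$, where $(S,T)$ and $(S',T')$ are $r$-cuts with $S\subset S'$ and $T\subset T'$. By cancellation, the two spectral projections of a block are equivalent.

Let $\dt(x,y)$ be the infimum of those $r>D_c(x,y)$ such that
$$
\rho\big(\pi(x)_S,\pi(y)_T\big)\le r
$$
for every quotient map $\pi:A\to A/I$ and every $r$-block $(S,T)$ of $(\pi(x),\pi(y))$.
\end{df}

The condition persists when $r$ increases. The pairs $(\emptyset,\emptyset)$ and $(X,Y)$ are always cuts, so $\dt\ge\max\{D_c,\rho\}$. Blocks are modelled on the Dulmage--Mendelsohn decomposition of a bipartite graph. That indices in quotients matter for the approximation of normal elements is known from Loring's work \cite{Lo}.

\begin{prop}\label{Pdelta}
The function $\dt$ is symmetric and satisfies the triangle inequality. If $r>D_c(x,y)$, then every $r$-block $(S,T)$ satisfies $d_H(S,T)\le D_c(x,y)$.
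\end{prop}

\begin{proof}
A pair $(S,T)$ is an $r$-cut of $(x,y)$ exactly when $(Y\setminus T,X\setminus S)$ is an $r$-cut of $(y,x)$. This gives symmetry.

Let $\dt(x,z)<r_1$ and $\dt(z,y)<r_2$. Since $D_c$ does not increase in quotients, we may work in a quotient and omit $\pi$. Given an $(r_1+r_2)$-cut $(S,T)$, put $W=\{\zeta\in Z:\dist(\zeta,S)\le r_1\}$. For all small $\mu>0$,
$$
\chi_S(x)\lesssim f_{S_{r_1+\mu}}(z)\lesssim\chi_T(y)\sim\chi_S(x).
$$
By Lemma \ref{Lfin}(1), $Z\cap S_{r_1+\mu}=W$ for small $\mu$. So $W$ is clopen, $(S,W)$ is an $r_1$-cut, and $(W,T)$ is an $r_2$-cut. The map $S\mapsto W$ is increasing. Hence each $(r_1+r_2)$-block of $(x,y)$ factors through an $r_1$-block of $(x,z)$ and an $r_2$-block of $(z,y)$, and the triangle inequality for $\rho$ applies.

Finally, let the block $(S,T)$ come from the cuts $(S_1,T_1)$ and $(S_1\cup S,T_1\cup T)$, and let $D_c(x,y)<s\le r$. Suppose $\xi\in S$ and $\dist(\xi,T)>s$. A small neighbourhood $O$ of $S_1\cup\{\xi\}$ has $O_s\cap Y\subset T_1$. Then $f_O(x)\lesssim\chi_{T_1}(y)\sim\chi_{S_1}(x)$, contrary to Lemma \ref{Lfin}(1). Symmetry completes the proof.
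\end{proof}

\section{Normal elements with finite spectrum}

From here through Lemma \ref{Ltrans}, $A$ is unital and of one of the following two kinds:
\begin{itemize}
\item[(F)] $A$ has real rank zero and stable rank one;
\item[(P)] $A$ is purely infinite and simple.
\end{itemize}
In both cases $A$ has real rank zero and $V(A)$ has Riesz refinement \cite{Z1,Z2}. In case (F), $V(A)=K_0(A)_+$ and $K_0(A)$ has Riesz interpolation. In case (P), the nonzero elements of $V(A)$ form a copy of $K_0(A)$ \cite{Cu}. Consequently, in both cases
\begin{equation}\label{sep}
a+2m=b+2m\ \Longrightarrow\ a+m=b+m\qquad(a,b,m\in V(A)).
\end{equation}

\begin{df}
A \emph{distribution} is a finitely supported map $a:\C\to V(A)$. We write $a(S)=\sum_{\xi\in S}a(\xi)$. We denote by $\fs a$ the normal element $\bigoplus_\xi\xi p_\xi$ over $A$, where $[p_\xi]=a(\xi)$.

Let $R\subset X_0\times Y_0$ be a relation between finite sets. A \emph{Hall pair} is a pair $S\subset X_0$, $T\subset Y_0$ such that $T$ contains all $R$-neighbours of points of $S$. Given weights $a$ on $X_0$ and $b$ on $Y_0$, put $\Delta(S,T)=b(T)-a(S)$. Hall pairs are closed under intersection and union, and
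\begin{equation}\label{mod}
\Delta(S,T)+\Delta(S',T')=\Delta(S\cap S',T\cap T')+\Delta(S\cup S',T\cup T').
\end{equation}
\end{df}

We need the marriage lemma of \cite[3.3]{HL} without weak unperforation; compare also \cite{EL}. We include a short proof and claim no novelty for it.

\begin{lem}\label{Hall}
In case {\rm(F)}, let $a:X_0\to V(A)$ and $b:Y_0\to V(A)$ have the same total, and suppose $\Delta\ge0$ on all Hall pairs. Then there are $c_{ij}\in V(A)$, for $(i,j)\in R$, with $\sum_jc_{ij}=a(i)$ and $\sum_ic_{ij}=b(j)$.
\end{lem}

\begin{proof}
We use induction on $|R|$. If $R=\emptyset$, then $a$ and $b$ vanish. Otherwise fix $(i,j)\in R$ and put $R'=R\setminus\{(i,j)\}$.

Consider Hall pairs $(S,T)$ and $(S',T')$ for $R'$ with $i\notin S$, $j\in T$ and $i\in S'$, $j\notin T'$. The first pair, the intersection and the union are Hall pairs for $R$. By \eqref{mod}, both $0$ and $-\Delta(S',T')$ are at most $\Delta(S,T)$. Interpolation gives $c_{ij}\ge0$ with $-\Delta(S',T')\le c_{ij}\le\Delta(S,T)$ for all such pairs.

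Subtract $c_{ij}$ from $a(i)$ and from $b(j)$. The new $\Delta$ is nonnegative on the pairs just considered. The other Hall pairs for $R'$ are Hall pairs for $R$, and $\Delta$ is unchanged on them. The pairs $(\emptyset,\{j\})$ and $(X_0\setminus\{i\},Y_0)$ show that the new weights are nonnegative. So the induction hypothesis applies.
\end{proof}

\begin{lem}\label{Lfs}
Let $a,b$ be distributions with the same total, and let $D(\fs a,\fs b)<r$. Let $R$ be the relation $|\xi-\eta|\le r$ between their supports. Then there are $c_{\xi\eta}\in V(A)$, for $(\xi,\eta)\in R$, with marginals $a$ and $b$. In case {\rm(P)} they can all be chosen nonzero. In particular, $d_U(\fs a,\fs b)\le D(\fs a,\fs b)$.
\end{lem}

\begin{proof}
In case (F), apply Lemma \ref{Hall}. In case (P), the bipartite graph $R$ has no isolated vertex. Each connected component $(S,T)$ is $r$-separated, so $a(S)=b(T)$. We can therefore solve the marginal equations in $K_0(A)$ along a spanning tree of each component, putting $0$ on the remaining edges. Now represent every entry by a nonzero projection.
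\end{proof}

\section{Normal elements with prescribed index}

\begin{df}
For $e\in V(A)$, let $I(e)$ be the ideal of $A$ generated by $e$, and put $G(e)=K_1(I(e))$.
\end{df}

We recall some standard facts. Projections lift from quotients \cite{BP}, so $K_1(I)$ embeds in $K_1(A)$ as the kernel of $K_1(A)\to K_1(A/I)$. For a corner $B=pM_n(A)p$, the natural map $U(B)/U_0(B)\to G([p])$ is bijective (\cite{Ri} in case (F), \cite{Cu} in case (P)). Moreover
$$
K_1(I+J)=K_1(I)+K_1(J),\qquad K_1(I\cap J)=K_1(I)\cap K_1(J).
$$
This is trivial in case (P). In case (F) unitaries lift, so $K_0$ of every ideal embeds in $K_0(A)$, and both identities follow from the Mayer--Vietoris sequence.

Thus the groups $K_1(I)$ form a \emph{distributive} lattice of subgroups of $K_1(A)$. In particular the Chinese remainder theorem holds for them: if $g_i\equiv g_j$ modulo $H_i+H_j$ for all $i,j\le n$, then some $g$ satisfies $g\equiv g_i$ modulo $H_i$ for all $i$. This follows by induction from $\bigcap_{i<n}(H_i+H_n)=(\bigcap_{i<n}H_i)+H_n$.

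The next lemma says that $K_1$-classes live on arbitrarily small projections. It takes the place of simplicity. For related divisibility results see \cite{PR}.

\begin{lem}\label{Lsmall}
Let $g_1,\dots,g_m\in K_1(A)$, let $\mathcal B\subset V(A)$ be finite, and let $N\ge1$. There are $e_\af\in V(A)$ with $g_\af\in G(e_\af)$ such that
$$
N\sum_{\af:\ g_\af\in G(b)}e_\af\le b\qquad\text{for all }b\in\mathcal B.
$$
\end{lem}

\begin{proof}
In case (P), take $e_\af=0$ if $g_\af=0$, and $e_\af=[1]$ otherwise. Now assume (F). We make two observations.

(a) \emph{If $g\in G(b_1)\cap\dots\cap G(b_k)$, then $g\in G(d)$ for some $d\le b_1,\dots,b_k$.} Indeed, the common lower bounds of the $b_i$ form an upward directed set, by interpolation. By Riesz decomposition, the class of any projection in $\bigcap I(b_i)$ is a sum of common lower bounds. So $\bigcap I(b_i)$ is the closure of the directed union of the ideals $I(d)$, and continuity of $K_1$ applies.

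(b) \emph{Every finite subset of $G(b)$ lies in $G(d)$ for some $d$ with $2d\le b$.} We first check that the ideals $I(d)$ with $2d\le b$ are upward directed. Let $b=2d_1+b'$ and $2d_2\le b$. Write $d_2=f_1+f_1'=f_2+f_2'$ with $f_1+f_2\le2d_1$ and $f_1'+f_2'\le b'$. Refinement gives $f\le f_1',f_2'$ with $d_2\le f+f_1+f_2$. Then $d=d_1+f$ satisfies $2d\le b$ and $I(d)\supset I(d_1)+I(d_2)$.

Let $J$ be the closure of the union of these ideals, and let $B=pM_n(A)p$ with $[p]=b$. For a projection $q\in B$, the proof of (a) shows that $I([q])\cap I([p-q])\subset J$. Hence $qB(p-q)\subset M_n(J)$. So the image of $B$ modulo $J$ is generated by central projections, and its $K_1$-group is zero. Therefore $G(b)\subset K_1(J)$, and (b) follows by continuity.

Iterating (b), choose for each $b\in\mathcal B$ an element $d_b$ with $Nm\,d_b\le b$ such that $G(d_b)$ contains every $g_\af$ lying in $G(b)$. By (a), there is $e_\af$ with $g_\af\in G(e_\af)$ which lies below $[1]$ and below every $d_b$ with $g_\af\in G(b)$.
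\end{proof}

\begin{df}
Fix $h>0$ and let $\Gamma=(h\Z+i\R)\cup(\R+ih\Z)$, regarded as a graph with vertex set $h\Z+ih\Z$. We identify each square of this grid with its centre $\sigma$. We write $x\approx y$ if $d_U(x,y)\le Ch$, where $C$ is an absolute constant which may change from one occurrence to the next.

An \emph{index function} is a finitely supported map from the squares to $K_1(A)$. If $\spec(x)\subset\Gamma$, then $\iota_x(\sigma)=\ind(x,\sigma)$ is an index function. An index function is \emph{carried} by a distribution $s$ if, for every vertex $v$, its values on the four squares at $v$ are congruent modulo $G(s(v))$.

Let $\gamma:\T\to\Gamma$ be a simple closed edge path with a chosen base vertex. Let $u$ be a unitary in a corner with unit $p\ne0$. The associated \emph{loop} is the normal element
$$
L=\gamma(u)\oplus\bigoplus_{v}vp,
$$
where $v$ runs over the vertices of $\gamma$. Its \emph{weight} is $[p]$ and its \emph{class} is $[u]\in G([p])$. We have $\iota_L=w_\gamma\cdot[u]$, where $w_\gamma$ is the winding number. Its \emph{mass} $m_L$ is the distribution equal to $2[p]$ at the base vertex and to $[p]$ at the other vertices of $\gamma$.

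A \emph{loop system} $L$ is a finite direct sum of loops, and $m_L$ is the sum of their masses. Replacing each $u$ by $u^*$ gives a system $L^-$ with the same mass and the opposite index function.
\end{df}

\begin{lem}\label{Lloop}
{\rm(1)} Every loop system satisfies $D(L,\fs{m_L})\le2h$.

{\rm(2)} If $\spec(x)\subset\Gamma$ and $\iota_x=0$, then $x\approx\fs b$ for a distribution $b$ supported on vertices.

{\rm(3)} If $L$ is a loop system with $\iota_L=0$, then $L\approx\fs{m_L}$.
\end{lem}

\begin{proof}
(1) It suffices to treat one loop. Both elements have the form $z\oplus F$, where $F=\bigoplus vp$ and $z$ has unit $p$ and spectrum in $\gamma$. The relations \eqref{Dc} with $r=2h$ are trivial if $O$ misses $\gamma$ or $O_{2h}$ contains $\gamma$. Otherwise some point of $\gamma$ has distance exactly $h$ from $O$, so some vertex of $\gamma$ lies in $O_{2h}\setminus O$. Then
$$
f_O(z\oplus F)\lesssim p\oplus f_O(F)\lesssim f_{O_{2h}}(F).
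$$
Both spectra lie in $\gamma$ and contain its vertices, so the only $2h$-separated pairs are the two trivial ones.

(2) By \cite[Theorem 1.1]{KS}, in a unital \CA\ $B$ of real rank zero, the distance from a normal element $x$ to the normal elements with finite spectrum is at most $C\sup_{\lambda\in\C}\dist(x-\lambda,GL_0(B))$. Here $x-\sigma\in GL_0(B)$ for every centre $\sigma$, so the supremum is at most $h$. It remains to move each eigenvalue to a nearest vertex.

(3) By (2), $L\approx\fs b$. By (1) and Lemma \ref{LD}, $D(\fs b,\fs{m_L})\le Ch$. Apply Lemma \ref{Lfs}.
\end{proof}

\begin{lem}\label{Lflow}
{\rm(1)} If $\iota$ is carried by $s$, then $\iota$ is a finite sum $\sum w_{\gamma_\af}g_\af$, where the $\gamma_\af$ are simple closed edge paths and
\begin{equation}\label{carry}
0\neq g_\af\in G(s(v))\quad\text{for every vertex $v$ of }\gamma_\af.
\end{equation}

{\rm(2)} Suppose a finite family $(\gamma_\af,g_\af)$ satisfies \eqref{carry} for each of finitely many distributions $s$. Then there is a loop system $L$ with these curves and classes such that $3m_L\le s$ for each of these $s$.
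\end{lem}

\begin{proof}
(1) For an oriented edge $\ell$ with ends $v,v'$, let $k(\ell)$ be the value of $\iota$ on its left minus the value on its right. Then $k(\ell)\in H_\ell:=G(s(v))\cap G(s(v'))$. The sum of $k$ over the edges leaving any vertex is zero. We use induction on the size of the set $E$ of unoriented edges on which $k\ne0$. If $E=\emptyset$, then $\iota=0$.

Fix $\ell_0\in E$, oriented from $v$ to $v'$. Let $\mathcal P$ be the set of simple paths from $v'$ to $v$ in $E\setminus\{\ell_0\}$. Suppose $F\subset E\setminus\{\ell_0\}$ meets every path in $\mathcal P$. Summing the vertex relations over all vertices reachable from $v'$ in $E\setminus(F\cup\{\ell_0\})$ gives $k(\ell_0)\in\sum_{\ell\in F}H_\ell$. By distributivity,
$$
k(\ell_0)\in H_{\ell_0}\cap\bigcap_F\sum_{\ell\in F}H_\ell=\sum_{P\in\mathcal P}\Big(H_{\ell_0}\cap\bigcap_{\ell\in P}H_\ell\Big).
$$
Write $k(\ell_0)=\sum g_P$ accordingly, and let $\gamma_P$ be $\ell_0$ followed by $P$. Then $\iota-\sum w_{\gamma_P}g_P$ is carried by $s$, and its jumps lie in $E\setminus\{\ell_0\}$.

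(2) Apply Lemma \ref{Lsmall} with $N=6$, taking for $\mathcal B$ the set of all values $s(v)$. Represent $g_\af$ by a unitary in a corner of class $e_\af$.
\end{proof}

\begin{df}
A \emph{model} is a normal element $\fs c\oplus L$, where $L$ is a loop system and $c$ is a distribution with $c\ge m_L$. Its \emph{type} is the pair $(c+m_L,\iota_L)$.
\end{df}

The next two proofs adapt the cancellation argument of \cite[5.5]{HL}.

\begin{lem}\label{Luniq}
If $z_1,z_2$ are models of the same type, then $z_1\approx z_2$.
\end{lem}

\begin{proof}
Let $z_i=\fs{c_i}\oplus L_i$ have type $(a,\iota)$. Since $c_i\le a\le2c_i$, we have $G(c_1(v))=G(a(v))=G(c_2(v))$ for all $v$. Apply Lemma \ref{Lflow}(2) to the curves and nonzero classes of $L_1$. This gives a system $L$ with $\iota_L=\iota$ and decompositions $c_i=c_i'+2m_L$. Using Lemma \ref{Lloop}(3) twice,
$$
z_i\approx\fs{c_i'}\oplus L_i\oplus L^-\oplus L\approx\fs{c_i'+m_{L_i}+m_L}\oplus L.
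$$
Since $c_i'+m_{L_i}+2m_L=a$, the right side does not depend on $i$, by \eqref{sep}.
\end{proof}

\begin{lem}\label{Lapp}
For every normal $x\in A$ there is a model $\fs c\oplus L\approx x$ with $c$ supported on vertices.
\end{lem}

\begin{proof}
We first move the spectrum into $\Gamma$, as in \cite{FR}. Every normal $z\in A$ is a limit of invertible elements; for case (P) see \cite[\S4]{Ro}. Let $z=w|z|$ be its polar decomposition, and let $t>0$. By \cite[Theorem 5]{Pe}, some unitary $u\in A$ agrees with $w$ on the spectral subspace of $|z|$ for $(t,\infty)$. Then $u$ commutes with $(|z|-t)_+$, so $u(t+(|z|-t)_+)$ is normal, invertible and within $2t$ of $z$. Applying this to finitely many translates of $x$ in turn, we remove all centres from the spectrum. Radial retraction in each square then moves the spectrum into $\Gamma$. So we may assume $X\subset\Gamma$.

For a vertex $v$, let $O_v$ be the open disc of radius $h/3$ about $v$. Let $B_v$ be the hereditary subalgebra generated by $f_{O_v}(x)$. The centres $\sigma,\sigma'$ of two adjacent squares at $v$ can be joined by an arc which meets $\Gamma$ only in $O_v$. Off this arc, $(\sigma-\zeta)/(\sigma'-\zeta)$ has a continuous logarithm. Hence $\iota_x(\sigma)-\iota_x(\sigma')$ is the class of an invertible element of $1+B_v$. As $B_v$ has an approximate unit of projections, there is a projection $p_v\in B_v$ such that all these differences lie in $G([p_v])$. So $\iota_x$ is carried by the distribution $s(v)=[p_v]$.

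Let $\varphi:\Gamma\to\Gamma$ collapse the outer thirds of each edge to its ends and stretch the middle third over the edge. Then $\|\varphi(x)-x\|\le h$ and $\varphi(x)=x'\oplus\fs s$, with $\iota_{x'}=\iota_x$. Lemma \ref{Lflow} gives a system $L$ with $\iota_L=\iota_x$ and $s=s_0+3m_L$. Apply Lemma \ref{Lloop}(3) to $L^-\oplus L$, and then Lemma \ref{Lloop}(2) to $x'\oplus L^-$. We obtain
\[
x\approx x'\oplus L^-\oplus\fs{s_0+m_L}\oplus L\approx\fs{b+s_0+m_L}\oplus L.\qedhere
\]
\end{proof}

\section{Distance between unitary orbits in stable rank one}

\begin{df}
An \emph{$(n,\ep)$-transport} consists of index functions $\iota_0,\dots,\iota_n$ and finitely many paths $(\omega_0,\dots,\omega_n)\in\C^{n+1}$ with $|\omega_k-\omega_{k-1}|\le\ep$, each having a weight in $V(A)$. Let $a_k(\xi)$ be the total weight of the paths with $\omega_k=\xi$. For a vertex $v$, let $s_k(v)$ be the total weight of the paths with $\omega_{k-1}=\omega_k=v$. We require, for all vertices $v$ and $1\le k\le n$:
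\begin{itemize}
\item[$(*)$] the eight values of $\iota_{k-1}$ and $\iota_k$ on the squares at $v$ are congruent modulo $G(s_k(v))$.
\end{itemize}
We say that the transport goes from $(a_0,\iota_0)$ to $(a_n,\iota_n)$.
\end{df}

\begin{lem}\label{Ltrans}
Let $A$ satisfy {\rm(F)} or {\rm(P)}, and let $2h\le\ep$. Suppose that there is an $(n,\ep)$-transport between the types of two models $x$ and $y$. Then $x$ and $y$ are joined by a chain of normal elements with $n$ steps of $d_U$-length at most $\ep$ and $n+1$ steps of $d_U$-length at most $Ch$.
\end{lem}

\begin{proof}
Fix $k$. Write $a_{k-1}=s_k+b$ and $a_k=s_k+b'$, where $b,b'$ come from the paths not resting at a vertex in this step. Then $d_U(\fs b,\fs{b'})\le\ep$.

By $(*)$, $\iota_{k-1}$ is carried by $s_k$. Also $\iota_k-\iota_{k-1}=\sum_\sigma w_{\partial\sigma}g_\sigma$, where $g_\sigma\in G(s_k(v))$ for each corner $v$ of $\sigma$. Lemma \ref{Lflow} gives loop systems $L$ and $M$ with
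$$
\iota_L=\iota_{k-1},\qquad\iota_M=\iota_k-\iota_{k-1},\qquad s_k=s'+2m_L+2m_M,
$$
where each loop of $M$ runs around a single square. Hence $d_U(M,\fs{m_M})\le2h$. The elements
$$
z_k=\fs{b+s'+m_L+2m_M}\oplus L,\qquad z_k'=\fs{b'+s'+m_L+m_M}\oplus L\oplus M
$$
are models of types $(a_{k-1},\iota_{k-1})$ and $(a_k,\iota_k)$, and $d_U(z_k,z_k')\le\ep$. By Lemma \ref{Luniq}, $x\approx z_1$, $z_k'\approx z_{k+1}$ and $z_n'\approx y$.
\end{proof}

\begin{thm}\label{Tup}
Let $A$ be a unital \CA\ with real rank zero and stable rank one. Then
$$
d_U(x,y)\le d_\ell(x,y)\le\dt(x,y)\qquad\text{for all normal }x,y\in A.
$$
\end{thm}

\begin{proof}
Fix $r>\dt(x,y)$ and $n>5$, and put $\ep=r/(n-5)$. By Proposition \ref{Pdelta} and Theorem \ref{Tlow}, whose proof uses only Section 2, $\dt$ is continuous with respect to $d_U$. So for all sufficiently small $h\le\ep/2$, the models given by Lemma \ref{Lapp}, conjugated into $A$, are still at $\dt$-distance less than $r$. We shall construct an $(n,\ep)$-transport between their types. Lemma \ref{Ltrans} then joins $x$ to $y$ by a chain of length at most $n\ep+(n+3)Ch$, with steps at most $\max\{\ep,Ch\}$. Letting $h\to0$ and then $n\to\infty$ gives $d_\ell(x,y)\le r$.

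We may thus assume that $x,y$ are models of types $(a,\iota_x)$ and $(b,\iota_y)$, where the supports $X_0,Y_0$ of $a,b$ consist of vertices. By Lemma \ref{Lloop}(1), $D_c(\fs a,\fs b)<r+4h$. Hence
\begin{equation}\label{ab}
a(S)\le b(S_{r+4h})\qquad(S\subset X_0).
\end{equation}
Hall pairs will refer to the relation $R$ given by $|\xi-\eta|\le n\ep$. They are the pairs with $\dist(S,Y_0\setminus T)>n\ep=r+5\ep$, and $\Delta\ge0$ on them.

For $S\subset X_0$, let $x^S$ be the summand of the model $x=\fs c\oplus L$ consisting of $\fs{c|_S}$ and the loops based in $S$. Define $y^T$ likewise, and put
$$
\Phi_{S,T}=\iota_{x^S}+\iota_{y^{Y_0\setminus T}}.
$$

\emph{Step 1. Hall pairs become cuts in quotients.} Say that a loop of $x$ \emph{crosses} a Hall pair $(S,T)$ if it has vertices both in and outside $S$. For loops of $y$, use $T$ in place of $S$. We claim that a crossing loop has weight $e\le\Delta(S,T)$.

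A crossing loop of $x$ has a vertex $\xi\notin S$ adjacent to $S$. Then \eqref{ab} gives $a(S)+e\le a(S\cup\{\xi\})\le b(T)$. A crossing loop of $y$ has a vertex $\eta\in T$ adjacent to $Y_0\setminus T$. Then \eqref{ab} gives $a(S)\le b(T\setminus\{\eta\})\le b(T)-e$. This proves the claim.

Let $\pi$ be the quotient map by an ideal containing $I(\Delta(S,T))$. It kills all crossing loops. So $\spec\pi(x^S)$ lies in the subgraph of $\Gamma$ spanned by $S$, and in particular within $h/2$ of $S$. The corresponding statements hold for $X_0\setminus S$, $T$ and $Y_0\setminus T$. Disjoint sets of vertices span disjoint subgraphs, so these spectra are clopen in $\spec\pi(x)$ and $\spec\pi(y)$. The classes of the units of $\pi(x^S)$ and $\pi(y^T)$ are the images of $a(S)$ and $b(T)$, which are equal. As $n\ep-h>r$, the pair $(\spec\pi(x^S),\spec\pi(y^T))$ is an $r$-cut.

\emph{Step 2. The index functions.} For a square $\sigma$ and $0\le k\le n$, let $\mathcal F(\sigma,k)$ be the family of Hall pairs with
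$$
\dist(\sigma,S)>(k-2)\ep,\qquad\dist(\sigma,Y_0\setminus T)>(n-k-2)\ep.
$$
It is closed under intersection. Let $(S,T)\subset(S',T')$ be two members. Let $I$ be an ideal containing $I(\Delta(S,T))$ and $I(\Delta(S',T'))$, with quotient map $\pi$. By Step 1, the elements $\pi(x^{S'\setminus S})$ and $\pi(y^{T'\setminus T})$ either both have zero unit or are the two parts of an $r$-block. The distances from $\sigma$ to their spectra add up to more than $(n-4)\ep-h>r$. Since $\dt(x,y)<r$, their indices at $\sigma$ agree. That is,
$$
\Phi_{S',T'}(\sigma)-\Phi_{S,T}(\sigma)\in K_1(I).
$$
Given two arbitrary members of $\mathcal F(\sigma,k)$, compare each with their intersection, using \eqref{mod}. We find that their values $\Phi(\sigma)$ agree modulo $G(\Delta(S,T))+G(\Delta(S',T'))$. By the Chinese remainder theorem there is $\iota_k(\sigma)\in K_1(A)$ with
\begin{equation}\label{crt}
\iota_k(\sigma)\equiv\Phi_{S,T}(\sigma)\pmod{G(\Delta(S,T))}\qquad\text{for all }(S,T)\in\mathcal F(\sigma,k).
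\end{equation}
If $k=0$, or if $\sigma$ is far from $X_0$, then $\mathcal F(\sigma,k)$ contains $(X_0,Y_0)$, for which $\Delta=0$. So $\iota_0=\iota_x$, and every $\iota_k$ is finitely supported. Likewise the pair $(\emptyset,\emptyset)$ shows that $\iota_n=\iota_y$.

\emph{Step 3. The variation of the index functions.} Let $v$ be a vertex and $1\le k\le n$. Say that a Hall pair \emph{avoids} $(v,k)$ if
$$
\dist(v,S)>(k-1)\ep,\qquad\dist(v,Y_0\setminus T)>(n-k)\ep.
$$
Such a pair belongs to $\mathcal F(\sigma,k-1)\cap\mathcal F(\sigma,k)$ for all four squares $\sigma$ at $v$. The values of $\Phi_{S,T}$ on these squares differ by integer combinations of the classes of loops of $x^S$ or $y^{Y_0\setminus T}$ passing through $v$. Since $v\notin S$ and $v\notin Y_0\setminus T$, those loops cross $(S,T)$. By Step 1 and \eqref{crt}, the eight values in $(*)$ are congruent modulo $G(\Delta(S,T))$.

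\emph{Step 4. The paths.} For every $(v,k)$, list the nonzero differences among these eight values. This gives a finite family $g_\af$, attached to pairs $(v_\af,k_\af)$. By Step 3 and Lemma \ref{Lsmall}, there are $e_\af$ with $g_\af\in G(e_\af)$ such that, for every Hall pair,
\begin{equation}\label{room}
\sum\{e_\af:(S,T)\text{ avoids }(v_\af,k_\af)\}\le\Delta(S,T).
\end{equation}
Add to each of $X_0$ and $Y_0$ a new point $\af$ of weight $e_\af$, for every $\af$. Enlarge $R$ by the pairs $(\xi,\af)$ with $|\xi-v_\af|\le(k_\af-1)\ep$ and the pairs $(\af,\eta)$ with $|v_\af-\eta|\le(n-k_\af)\ep$.

Let $(S\sqcup F,T\sqcup F')$ be a Hall pair for the enlarged relation, where $F,F'$ consist of new points. Then $(S,T)$ is a Hall pair for $R$, and it avoids $(v_\af,k_\af)$ for every $\af\in F\setminus F'$. So \eqref{room} verifies the hypothesis of Lemma \ref{Hall}. We obtain weights $c_{\xi\eta}$, $c_{\xi\af}$, $c_{\af\eta}$, with $\sum_\xi c_{\xi\af}=e_\af=\sum_\eta c_{\af\eta}$. Let $(c_{\xi\af\eta})$ be a common refinement of these two decompositions of $e_\af$.

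Send the weight $c_{\xi\eta}$ from $\xi$ to $\eta$ in $n$ equal steps. Send the weight $c_{\xi\af\eta}$ from $\xi$ to $v_\af$ in $k_\af-1$ equal steps, let it rest for one step, and send it on to $\eta$ in $n-k_\af$ equal steps. Then $a_0=a$, $a_n=b$ and $s_{k_\af}(v_\af)\ge e_\af$. Hence $(*)$ holds.
\end{proof}

We next compare $\dt$ with $D_c$ and $\rho$. Put $\bar\rho_1(x,y)=\sup_\pi\rho_1(\pi(x),\pi(y))$, the supremum being over all nonzero quotients. For simple $A$ this is $\rho_1(x,y)$.

\begin{prop}\label{Pcomp}
Let $A,x,y$ be as in Theorem \ref{Tup}.

{\rm(1)} $\dt(x,y)\le2D_c(x,y)+\bar\rho_1(x,y)$.

{\rm(2)} If the indices of $x$ and $y$ vanish in every quotient, for instance if $K_1(A)=0$, then $\dt(x,y)=D_c(x,y)$. The same holds if $x,y$ are unitaries with $[x]=[y]$ in $K_1(A)$.

{\rm(3)} If $A$ is simple and $X$ or $Y$ is connected, then $\dt(x,y)=\max\{D_c(x,y),\rho(x,y)\}$.
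\end{prop}

\begin{proof}
(1) Write $d=D_c(x,y)$ and $s=\bar\rho_1(x,y)$, let $r>2d+s$, and work in a quotient. Two nested $r$-cuts split the spectra into three consecutive pairs $(S_i,T_i)$. Each is empty or a block, and $\dist(S_i,T_j)>r$ for $i<j$. By Proposition \ref{Pdelta}, the sets $E_i=S_i\cup T_i$ are more than $s$ apart. So their closed $s/2$-neighbourhoods $N_i$ are disjoint.

Put $\psi_i=\ind(x_{S_i},\cdot)-\ind(y_{T_i},\cdot)$, a locally constant function on $\C\setminus E_i$. The sum $\psi=\psi_1+\psi_2+\psi_3$ vanishes outside $\bigcup N_i$. Let $\psi'$ equal $\psi$ on $N_2\setminus E_2$ and $0$ outside $N_2$. Then $\psi'-\psi_2$ is locally constant off $E_2$, and near $E_2$ it equals $\psi_1+\psi_3$. It therefore extends to a locally constant function on $\C$, and so it is zero.

Thus $\psi_2(\lambda)\ne0$ implies $\lambda\in N_2$ and $\dist(\lambda,X)+\dist(\lambda,Y)\le s$. Points of $X$ and $Y$ nearest to $\lambda$ are then within $s$ of each other, and one of them is within $s/2$ of $\lambda$. So both lie in $E_2$. This shows $\rho_1(x_{S_2},y_{T_2})\le s$. Also $d_H(S_2,T_2)\le d$, so $\rho(x_{S_2},y_{T_2})\le r$.

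(2) By Proposition \ref{Pdelta}, it suffices to see that $\rho_1$ vanishes on all blocks. In the first case this holds because $K_1(C(X))$ is generated by the functions $\lambda-\zeta$, for any compact $X\subset\C$. For unitaries, a block either consists of the two whole spectra or of two proper closed subsets of $\T$. In the latter case both indices vanish.

(3) The only cuts are $(\emptyset,\emptyset)$ and $(X,Y)$.
\end{proof}

\section{Distance between unitary orbits in purely infinite algebras}

In a purely infinite simple \CA, $D_c(x,y)=d_H(X,Y)$. So $D(x,y)$ exceeds $d_H(X,Y)$ only when some separated pair has different $K_0$-classes.

\begin{thm}\label{Tpi}
Let $A$ be a unital purely infinite simple \CA, and let $x,y\in A$ be normal. Then
$$
\max\{D(x,y)/c_0,\ \rho(x,y)\}\le d_U(x,y)\le\max\{D(x,y),\ \rho(x,y)\}.
$$
In particular, $d_U(x,y)=\rho(x,y)$ in each of the following cases:
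\begin{itemize}
\item[\rm(1)] $K_0(A)=0$, for example if $A$ is the Calkin algebra;
\item[\rm(2)] $X$ or $Y$ is connected;
\item[\rm(3)] $\chi_E(x)\sim\chi_E(y)$ for every clopen subset $E$ of $X\cup Y$.
\end{itemize}
\end{thm}

\begin{proof}
The lower bound is contained in Lemmas \ref{LD} and \ref{Lrho}. Let $r>\max\{D,\rho\}$, $n>5$ and $\ep=r/(n-5)$. As in Theorem \ref{Tup}, we may assume that $2h\le\ep$ and that $x,y$ are models of types $(a,\iota_x)$ and $(b,\iota_y)$, with supports $X_0,Y_0$ consisting of vertices. It suffices to find an $(n,\ep)$-transport between these types.

Put $\iota_k(\sigma)=\iota_x(\sigma)$ if $\dist(\sigma,X_0)>(k-2)\ep$, and $\iota_k(\sigma)=\iota_y(\sigma)$ otherwise. Since $\rho(x,y)<r<(n-4)\ep-h$, we have $\iota_k(\sigma)=\iota_y(\sigma)$ whenever $\dist(\sigma,Y_0)>(n-k-2)\ep$. In particular, $\iota_0=\iota_x$ and $\iota_n=\iota_y$.

If $\dist(v,X_0)>(k-1)\ep$, the eight values in $(*)$ are values of $\iota_x$. They coincide because $v\notin X$. Similarly they coincide if $\dist(v,Y_0)>(n-k)\ep$. For each of the finitely many remaining pairs $(v,k)$, choose $\xi\in X_0$ and $\eta\in Y_0$ with $|\xi-v|\le(k-1)\ep$ and $|v-\eta|\le(n-k)\ep$. Choose a path from $\xi$ to $\eta$, with steps at most $\ep$, which rests at $v$ during step $k$. Add the straight paths for all $\xi,\eta$ with $|\xi-\eta|\le n\ep$.

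We have $D(\fs a,\fs b)<r+4h<n\ep$. So Lemma \ref{Lfs} gives nonzero weights $c_{\xi\eta}$, for all $|\xi-\eta|\le n\ep$, with marginals $a$ and $b$. Split each $c_{\xi\eta}$ into nonzero parts, one for each chosen path from $\xi$ to $\eta$. Then $G(s_k(v))=K_1(A)$ at each remaining pair $(v,k)$, so $(*)$ holds.

In cases (1)--(3) we have $D=d_H\le\rho$. For (2), note that only trivial pairs are $r$-separated when $r>d_H$. For (3), note that $S\cup T$ is clopen in $X\cup Y$ when $(S,T)$ is separated.
\end{proof}

\section{Lower bound and the length metric}

Throughout this section $A$ is unital, with real rank zero and stable rank one.

\begin{thm}\label{Tlow}
For all normal $x,y\in A$, we have $\dt(x,y)\le\frac72\,d_U(x,y)$.
\end{thm}

\begin{proof}
Since $\dt$ is unchanged by conjugating either element, it suffices to show $\dt(x,y)\le r$ whenever $r>\frac72\|x-y\|$. By Lemma \ref{LD}, $r>D_c(x,y)$. Put $\theta=2c_0/7$, so that $1-\theta^2>2/7$.

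Work in a quotient. Two nested $r$-cuts give spectral decompositions $1=P_1+P_2+P_3$ for $x$ and $1=Q_1+Q_2+Q_3$ for $y$, with $P_i\sim Q_i$. Here $P_2,Q_2$ belong to the block $(S,T)$ between the cuts. By \eqref{BDM}, $\|(1-Q_1)P_1\|\le\theta$ and $\|(1-P_3)Q_3\|\le\theta$. By Lemma \ref{Lfin}(2),
$$
\|P_1-Q_1\|\le\theta,\qquad\|P_3-Q_3\|\le\theta.
$$
We have $Q_1(1-P_3)Q_1\ge Q_1P_1Q_1\ge(1-\theta^2)Q_1$. So the range projection $E$ of $(1-P_3)Q_1$ lies in the algebra and is equivalent to $Q_1$. Put $N=1-P_3-E$. Then $NP_3=NQ_1=0$ and $N\sim P_2\sim Q_2$. Moreover,
$$
\|(1-P_2)N\|=\|(P_1-Q_1)N\|\le\theta,\qquad\|(1-Q_2)N\|=\|(Q_3-P_3)N\|\le\theta.
$$
Interchanging the roles of the $P_i$ and the $Q_i$, we get a projection $M\sim P_2$ with $MQ_3=MP_1=0$ which satisfies the same two bounds. Now
$$
MxN=(MP_2)x(P_2N),\qquad MyN=(MQ_2)y(Q_2N),\qquad MP_2N=MN=MQ_2N.
$$
Lemmas \ref{Lfin}(2) and \ref{Lrho} give $\rho(x_S,y_T)\le(1-\theta^2)^{-1}\|M(x-y)N\|\le r$.
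\end{proof}

Along chains with short steps the constant improves to $1$. For paths of normal matrices this is a theorem of Bhatia \cite{Bh}. In general we use a localization argument.

\begin{lem}\label{Lloc}
Let $f:\C\to\R$ be smooth, with $|\nabla f|\le1$ and bounded second derivatives, and let $\kappa>1$. There is $\ep_0>0$ such that $d_U(f(z),f(z'))\le\kappa\|z-z'\|$ for all normal $z,z'$ in a unital \CA\ with $\|z-z'\|\le\ep_0$.
\end{lem}

\begin{proof}
Let $\ep=\|z-z'\|>0$ and $l=\ep^{2/3}$. Fix a real smooth function $\varphi_1$ supported in the unit disc with $\int\varphi_1^2=1$. Put $\varphi(\zeta)=l^{-1}\varphi_1(\zeta/l)$ and
$$
w=\int_\C\varphi(z'-\mu)\varphi(z-\mu)\,d\mu=\int_\C|\hat\varphi(\xi)|^2\,e^{-i\operatorname{Re}(\bar\xi z')}e^{i\operatorname{Re}(\bar\xi z)}\,d\xi.
$$
The second equality is Plancherel's theorem, with $\int|\hat\varphi|^2=1$. Hence $\|w-1\|\le\ep\int|\xi||\hat\varphi(\xi)|^2d\xi=O(\ep^{1/3})$.

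On the disc of radius $l$ about $\mu$, the function $f$ differs by $O(l^2)$ from a real affine function of slope at most $1$. Therefore
$$
f(z')w-wf(z)=\int\varphi(z'-\mu)B_\mu\varphi(z-\mu)\,d\mu,\qquad\|B_\mu\|\le\ep+O(\ep^{4/3}).
$$
Since $\int\varphi(z-\mu)^2d\mu=1$, and likewise for $z'$, the Cauchy--Schwarz inequality gives $\|f(z')w-wf(z)\|\le\ep+O(\ep^{4/3})$.

We finish as in \cite{BDKi}. Write $w=u|w|$ and $b=u^*f(z')u-f(z)$. The real part of $u^*(f(z')w-wf(z))$ is $\frac12(b|w|+|w|b)$. Evaluate it at a state $\omega$ with $|\omega(b)|=\|b\|$. This gives $(1-\|w-1\|)\|b\|\le\ep+O(\ep^{4/3})$.
\end{proof}

\begin{thm}\label{Main}
Let $A$ be a unital \CA\ with real rank zero and stable rank one, and let $x,y\in A$ be normal. Then
$$
\tfrac27\,\dt(x,y)\le\dist(\U(x),\U(y))\le\dt(x,y)=d_\ell(x,y).
$$
\end{thm}

\begin{proof}
By Theorems \ref{Tup} and \ref{Tlow}, it remains to prove $\dt\le d_\ell$. Let $r>r_1>d_\ell(x,y)$, and choose $\kappa>1$ and $\mu>0$ with $\kappa r_1+5\mu<r$. Conjugating the terms of a chain one after another, we get normal elements $x=z_0,\dots,z_n$, with $z_n$ unitarily equivalent to $y$. The numbers $\ep_k=\|z_k-z_{k-1}\|$ satisfy $\sum\ep_k<r_1$, and $\max\ep_k$ can be made as small as we wish. Put $t_k=\kappa(\ep_1+\dots+\ep_k)$.

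For a nonempty set $S\subset\C$, let $\beta_S$ be the convolution of $\dist(\cdot,S)$ with a fixed smooth probability density supported in the disc of radius $\mu$. Then $|\beta_S-\dist(\cdot,S)|\le\mu$, and Lemma \ref{Lloc} applies to $\beta_S$. For self-adjoint elements, $a\le b$ implies $a_+\lesssim b_+$. Hence $d_U(a,b)\le s$ implies $(t-a)_+\lesssim(t+s-b)_+$. So, for a given $S$ and a sufficiently fine chain,
\begin{equation}\label{mono}
(t-\beta_S(x))_+\lesssim(t+t_k-\beta_S(z_k))_+\lesssim(t+t_n-\beta_S(z_n))_+\lesssim f_{S_r}(y)
\end{equation}
for $2\mu\le t\le4\mu$ and all $k$. Since $\beta_S<t$ on $S$, taking $S$ open and using symmetry gives $D_c(x,y)\le r$.

Now pass to a quotient, which does not increase $d_\ell$. Let $(S,T)$ be an $r$-cut with $S\ne\emptyset$. All terms of \eqref{mono} lie between $\chi_S(x)$ and $\chi_T(y)$ in the Cuntz order. By Lemma \ref{Lfin}(1), $\beta_S(z_k)-t_k$ has no spectrum in $(2\mu,4\mu)$. Let $p_k$ be its spectral projection below this gap. Then $p_k\sim\chi_S(x)$, $p_0\ge\chi_S(x)$ and $p_n\le\chi_T(z_n)$. By finiteness the last two inequalities are equalities. Also $p_k$ is a fixed continuous function of $(z_k,t_k)$, and these pairs remain bounded. So $\max_k\|p_k-p_{k-1}\|\to0$ as the chain becomes finer. If $S=\emptyset$, put $p_k=0$.

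A larger cut $(S',T')$ gives projections $p_k'\ge p_k$, because $\beta_{S'}\le\beta_S$. Suppose the two cuts differ, and put $q_k=p_k'-p_k$. For a sufficiently fine chain, $q_kq_{k-1}:q_{k-1}\to q_k$ is an isomorphism whose inverse has norm at most $\kappa$. By Lemma \ref{Lrho}, $\rho(z_{k-1}q_{k-1},z_kq_k)\le\kappa\ep_k$. Summing, we get $\rho(x_{S'\setminus S},y_{T'\setminus T})\le\kappa r_1<r$. Since $r>d_\ell(x,y)$ was arbitrary, the theorem follows.
\end{proof}

\begin{cor}\label{Cclass}
For all normal $x,y\in A$,
$$
\max\{D_c(x,y)/c_0,\ \rho(x,y),\ \bar\rho_1(x,y)\}\le d_U(x,y)\le2D_c(x,y)+\bar\rho_1(x,y).
$$
In particular, $x$ and $y$ are approximately unitarily equivalent if and only if $D_c(x,y)=0$ and $\ind(\pi(x),\lambda)=\ind(\pi(y),\lambda)$ for every quotient map $\pi$ and every $\lambda\notin\spec\pi(x)$.

If $A$ is simple and $X$ or $Y$ is connected, then $d_U\le\max\{D_c,\rho\}$. In that case $d_U=\rho$ whenever $\rho\ge D_c$.
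\end{cor}

\begin{proof}
Combine Lemmas \ref{LD} and \ref{Lrho}, Theorem \ref{Tup} and Proposition \ref{Pcomp}.
\end{proof}

The next corollary extends the theorem of Bhatia and Davis \cite{BD} on unitary matrices.

\begin{cor}\label{Cunit}
For unitaries $u,v\in A$, we have $d_U(u,v)=D_c(u,v)$ if $[u]=[v]$ in $K_1(A)$, and $d_U(u,v)=2$ otherwise.
\end{cor}

\begin{proof}
If $[u]\ne[v]$, then $\rho(u,v)\ge2$. Suppose $[u]=[v]$. By Theorem \ref{Main} and Proposition \ref{Pcomp}(2), it suffices to show that $d_\ell(u,v)\le\|u-v\|$ for any two unitaries. We use the paths of \cite{BH}. If $\|u-v\|=2$, go linearly from $u$ to $0$ and on to $v$. Otherwise $v=ue^{iH}$ with $H$ self-adjoint and $\theta=\|H\|<\pi$. Parametrize the segment from $1$ to $e^{i\theta}$ as $r(t)e^{i\theta s(t)}$, with $0\le s(t)\le1$. Then $r(t)ue^{is(t)H}$ is a path of normal elements from $u$ to $v$. Its length is at most $|1-e^{i\theta}|=\|u-v\|$.
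\end{proof}

\begin{exm}\label{Ex}
We show that the upper bound in \eqref{In2} is optimal. Let $B$ be an irrational rotation algebra. Then $A=M_2(B)$ satisfies all the standing hypotheses of \cite{HL}. Let $u$ be a canonical generator of $B$, and let $v=\varphi(u)$, where $\varphi(e^{it})=e^{2i|t|}$ for $|t|\le\pi$. Then $[u]\ne0$ and $[v]=0$. Both unitaries have Haar distribution for the unique trace, so $D_c(u,v)=0$ by strict comparison.

Fix $d>0$ and $s\ge0$. For $R>d$ put
$$
x=(R-d)v\oplus(R+s)u,\qquad y=Ru\oplus(R+s+d)v.
$$
Then $D_c(x,y)=d$. The indices differ exactly on the annulus $R<|\lambda|<R+s$, and $\rho_1(x,y)=s$.

Let $y'$ be a unitary conjugate of $y$, and suppose $t=\|x-y'\|<2d+s$. Let $P$ and $Q$ be the spectral projections of $x$ and $y'$ for their inner circles. Then $P\sim Q$, and
$$
(R+s+d)\|(1-Q)P\|=\|(1-Q)y'P\|\le t+(R-d)\|(1-Q)P\|.
$$
So $\|(1-Q)P\|\le t/(2d+s)<1$. The inner parts $xP$ and $y'Q$ have different indices at $0$, whence $\rho(xP,y'Q)\ge2R-d$. Lemmas \ref{Lfin}(2) and \ref{Lrho}, with $w=QP$, give $2R-d\le t\,(1-t^2/(2d+s)^2)^{-1/2}$. It follows that
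$$
d_U(x,y)\ge\big((2d+s)^{-2}+(2R-d)^{-2}\big)^{-1/2}.
$$
As $R\to\infty$, the right side tends to $2d+s=2D_c(x,y)+\rho_1(x,y)$.
\end{exm}

\begin{rem}
Theorem 7.3 of \cite{HL} states two upper bounds, $D_1$ and $D_2$. We use the notation of that paper in this remark. For $r>D^T(x,y)$ there are only trivial $r$-cuts. So Theorem \ref{Tup} gives $d_U\le\max\{D^T,\rho\}\le D_1$, which sharpens the first bound. The second bound, $D_2=D_c^e+2\min\{\rho_x,\rho_y\}$, does not hold as stated. In Example \ref{Ex} with $0<s<d$ the spectra are disjoint, so $D_c^e=D_c=d$ and $D_2\le d+2s<2d+s$.
\end{rem}

\begin{rem}
Real rank zero cannot be dropped from Theorem \ref{Main}. In stable rank one there are unitaries with trivial $K_1$-class and the same Cuntz data which are not approximately unitarily equivalent \cite{Ca}. We leave two questions open. One is the best constant in the lower bound of \eqref{In1}, which is unknown even for matrices. The other is the correct invariant for \CA s of real rank zero that satisfy neither (F) nor (P).
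\end{rem}

\end{document}
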